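# Loss-independent determination of the figure of merit in thermoelectric materials

Claude

*Autonomous unpublished manuscript*

The figure of merit given by the Harman method changes with the sample size and the probe position. This has been expressed as $Z=(\alpha^2/\rho\kappa)F(x,L,S)$, with $F$ undetermined. We derive $F$ for a bar and find that linear heat loss gives the reported trends with a constant $Z$. We then show that the material constant can be recovered from one sample when the losses are unknown. An uncalibrated heater and an uncalibrated thermometer give a second apparent figure of merit, from which the leads cancel exactly. For any sample shape and any distribution of surface loss, the true $ZT$ lies between the Harman value and the dc limit of this quantity, and the interval is optimal. For a known shape, the transient response determines $ZT$ exactly. This fails if either the heater or the thermometer is omitted.

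&nbsp;

A thermoelectric material with Seebeck coefficient $\alpha$, resistivity $\rho$ and thermal conductivity $\kappa$ is rated by $Z=\alpha^2/\rho\kappa$. In the Harman method [1] one measures $(ZT)_H=(R_{dc}-R_{ac})/R_{ac}$, which equals $ZT$ for an adiabatic sample. Iwasaki, Koyano, Yamamura and Hori [2] found that this quantity varies by 30–40% with the length of $(\mathrm{Bi,Sb})_2\mathrm{Te}_3$ bars, and also with the cross section and the probe position. They concluded that $Z$ is not a material constant and left the factor $F$ open. One-dimensional corrections for radiation and lead conduction go back to Harman, Cahn and Logan [3]. Later studies attributed the size dependence to such extrinsic effects and removed them by fitting a loss model to a series of samples [4,5]. Impedance spectroscopy [6] needs similar care with the thermal conditions [7]. In a recent comparison on modules, the Harman efficiency was still 16–30% below the directly measured one [8]. These approaches require the losses to be small or to follow an assumed model. To our knowledge, it has not been shown that $ZT$ is determined when the lead losses and the distribution of the surface loss are both arbitrary and unknown. That is the main result here. The work is theoretical, and no measurements or simulations are reported.

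The conditions of the calculation are as follows. The sample is a bounded connected region $\Omega$ with a Lipschitz surface, so edges and corners are allowed. The coefficients $\alpha\ne0$, $\rho$, $\kappa$ and the heat capacity per volume $c$ are scalar constants, with $\alpha$ taken relative to the current leads. The electrodes $E_1$ and $E_2$ are nonempty open parts of the surface with disjoint closures. Each is equipotential, isothermal and in ideal contact. The remaining surface is denoted by $\Gamma$. We treat the linear response about the bath temperature $T$, so the Joule and Thomson heats do not appear. Signals start from equilibrium and are Laplace transformed, with $s\ge0$ unless stated otherwise. The dc limit is $s=0$. With $D=\kappa/c$ and $p=\sqrt{s/D}$, the temperature rise $\theta$ obeys

$$\nabla^2\theta=p^2\theta\ \text{ in }\Omega,\qquad \kappa\,\partial_n\theta+h\theta=0\ \text{ on }\Gamma,\qquad \theta=\theta_i\ \text{ on }E_i. \tag{1}$$

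The loss coefficient $h(\mathbf r,s)$ is arbitrary except that $0\le h\le H$ for some constant $H$, which need not be known. The wires and plates attached to $E_i$ draw the heat $g_i(s)\theta_i$, with arbitrary $g_i\ge0$. All lost heat goes to the bath, and at $s=0$ some loss is assumed so that a steady state exists.

The current density is $\mathbf j=-\nabla(\phi+\alpha\theta)/\rho$, so $\phi+\alpha\theta$ is the ordinary ohmic potential. A current $I$ from $E_1$ to $E_2$ therefore gives the voltage

$$V=RI+V_{th},\qquad V_{th}=\alpha(\theta_2-\theta_1),\qquad R=R_{ac}. \tag{2}$$

The Peltier heat $\alpha TI$ is absorbed at $E_1$ and released at $E_2$.

We begin with the size and position dependence. Take a bar $|x|<L/2$ with electrodes covering its end faces, and a cross section of any form with area $S$ and perimeter $P$. Let $h$ be uniform and $g_1=g_2=g$. Let $\psi_n$ be the orthonormal modes of the cross section, defined by $-\nabla_\perp^2\psi_n=\gamma_n^2\psi_n$ and $\kappa\partial_n\psi_n+h\psi_n=0$ on its boundary, and put $w_n=(\int\psi_n)^2/S$. Expanding the constant function in these modes, and evaluating its norm and its energy, gives

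$$\sum_n w_n=1,\qquad \sum_n w_n\gamma_n^2=\frac{hP}{\kappa S}. \tag{3}$$

The dc temperature averaged over the cross section is

$$\bar\theta(x)=\theta_2\sum_n w_n\frac{\sinh\gamma_nx}{\sinh(\gamma_nL/2)},$$

and the heat balance at $E_2$ is $\alpha TI=\theta_2[g+\kappa S\sum_n w_n\gamma_n\coth(\gamma_nL/2)]$. Between the planes $\pm x$, the ratio of the thermal voltage $2\alpha\bar\theta(x)$ to the ohmic voltage $2\rho Ix/S$ is thus $ZT\,F$, where

$$F(x,L,S)=\frac{\sum_n w_n\sinh(\gamma_nx)/[x\sinh(\gamma_nL/2)]}{g/\kappa S+\sum_n w_n\gamma_n\coth(\gamma_nL/2)}. \tag{4}$$

For $h>0$ each term of the numerator increases with $|x|$ and is at most $2w_n/L$, while the denominator exceeds $2/L$. Hence $F<1$, and $F$ rises towards the ends. In a thin bar only the lowest mode remains, with $\gamma^2=hP/\kappa S$, and the usual one-dimensional correction is recovered:

$$\frac1F=\frac{\gamma x}{\sinh\gamma x}\left[\cosh\frac{\gamma L}2+\frac{g}{\kappa S\gamma}\sinh\frac{\gamma L}2\right]\simeq1+\frac{gL}{2\kappa S}+\frac{hP}{\kappa S}\left(\frac{L^2}8-\frac{x^2}6\right). \tag{5}$$

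Equation (5) contains all three trends of ref. 2. Heat loss was rejected there because the result did not depend on the current, and because the sample with the smaller lateral face had the lower value. However, any linear loss gives a current-independent $F$, and the lateral face enters through $P/S$, which is larger for a thinner bar.

The magnitude is also reasonable. The sample with $L=15$ mm, $S=0.53$ mm² and $\kappa=1.3$ W/Km showed a positional variation of 5.8%. If the cross section is square and the outermost probes are at the ends, Eq. (5) gives $\gamma L/2\simeq0.60$ and $h\simeq1.5$ W/Km². This corresponds to an emissivity of about 0.25 at 300 K. It is a consistency estimate, not a fit.

Next we show that unknown losses cannot be removed by using more probes or more frequencies. Consider a bar with $h=0$. For any $\lambda>1$, replace $\kappa$ and $c$ by $\kappa/\lambda$ and $c/\lambda$, and attach leads with

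$$g_1=g_2=(1-1/\lambda)\,\kappa Sp\coth(pL/2). \tag{6}$$

This is the admittance of an ordinary wire of suitable thickness, with diffusivity $D_w$ and length $(L/2)\sqrt{D_w/D}$, ending at the bath. For copper on $(\mathrm{Bi,Sb})_2\mathrm{Te}_3$ that length is about $5L$.

For a temperature field odd in $x$, the bar itself has the admittance $(\kappa/\lambda)Sp\coth(pL/2)$ at each end. The total admittance and $D$ are therefore independent of $\lambda$. The current excites only the odd field, so every voltage and temperature in the bar is independent of $\lambda$ at all frequencies. If a heater is put on one electrode, $V_{th}$ is still independent of $\lambda$, because it senses only the odd field. Yet the figure of merit is proportional to $\lambda$. Neither thermometers alone nor a heater alone can determine it.

We therefore use both. A drive $X$ deposits the heat $\xi X$ on $E_1$, and a thermometer on $E_2$ reads $Y=\zeta\theta_2$. The gains $\xi(s)$ and $\zeta(s)$ are nonzero and unknown. One extra wire of a dissimilar metal on each electrode is sufficient, acting as a Peltier heater at $E_1$ and as a thermocouple at $E_2$. The loads of these wires are included in $g_i$. Two runs, one with $I$ and one with $X$, give the four coefficients in

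$$V_{th}=M_{VI}I+M_{VX}X,\qquad Y=M_{YI}I+M_{YX}X.$$

The Harman value between the electrodes is $(ZT)_H=M_{VI}(0)/R$. We define the null value by

$$(ZT)_N(s)=\frac1R\left(M_{VI}-\frac{M_{VX}M_{YI}}{M_{YX}}\right). \tag{7}$$

It is the value of $V_{th}/RI$ that would be observed if $X$ were adjusted to give $Y=0$, although no adjustment has to be made. Holding the heat source at the bath temperature is the principle of guarded measurements and of the differential conductivity method of Kraemer and Chen [9]. The gains cancel in the same way as in the reciprocity calibration of microphones [10].

Let $\ell$ be the infimum of the lengths of paths from $E_1$ to $E_2$ through $\Omega$. Let $f(p)$ be the heat flow into $E_2$ in Eq. (1) for $h=0$, $\theta_1=1$ and $\theta_2=0$, normalized so that $f(0)=1$. Both depend only on the geometry. For a bar, $\ell=L$ and $f=pL/\sinh pL$. Under the conditions stated above, the following results hold.

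**(I)** At every $s$, $(ZT)_N$ is independent of $g_1$, $g_2$, $\xi$ and $\zeta$. If $h=0$, then $(ZT)_N(0)=ZT$.

**(II)** For every shape and every $h$,

$$(ZT)_H\le ZT\le(ZT)_N(0). \tag{8}$$

No narrower interval valid for all samples can be obtained from the dc data.

**(III)** For every shape and every bounded $h$,

$$\frac{\ell}{\sqrt D}=\lim_{s\to\infty}\frac{\ln(ZT)_N(s)}{\sqrt s},\qquad ZT=\lim_{s\to\infty}(ZT)_N(s)\,f\big(\sqrt{s/D}\big). \tag{9}$$

Thus two samples of the same geometry that give the same data have the same $D$ and the same $ZT$, however different their losses are. The left inequality in Eq. (8) is the familiar underestimate of the Harman method. The right inequality makes it a two-sided bound.

For the proofs, put $m=h/\kappa$ and

$$Q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+p^2uv)+\int_\Gamma m\,uv.$$

Let $\mathcal V$ be the space of functions in $H^1(\Omega)$ that vanish on both electrodes. Let $u_i$ equal 1 on $E_i$ and 0 on the other electrode, and satisfy $Q(u_i,v)=0$ for all $v\in\mathcal V$. Then $\theta=\theta_1u_1+\theta_2u_2$. Define

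$$k(m,p)=-Q(u_1,u_2),\qquad k_0=k(0,0),$$

so that $f(p)=k(0,p)/k_0$. For $m=p=0$ we have $u_1+u_2=1$ and $k_0=\int|\nabla u_1|^2$. Hence $R=\rho/k_0$ and $ZT=\alpha^2T/\kappa k_0R$.

Three elementary facts are needed. They hold whenever $Q$ is coercive on $\mathcal V$, even if $m$ is negative.

(a) If $u\ge0$ on the electrodes and $Q(u,v)\ge0$ for all nonnegative $v\in\mathcal V$, then $u\ge0$. This follows by taking for $v$ the negative part of $u$. In particular $u_i\ge0$, and $u_i>0$ inside $\Omega$ by the strong maximum principle.

(b) We have $k\ge0$. Indeed, $u_1+u_2$ minimizes $Q(u,u)$ among functions equal to 1 on both electrodes. The function $|u_1-u_2|$ is a competitor and has the same energy as $u_1-u_2$. Comparing the two energies gives $Q(u_1,u_2)\le0$.

(c) If primes refer to a second pair $(m',p')$, then $Q(u_1,u_2')=-k$ and $Q'(u_1,u_2')=-k'$, since $u_i'-u_i\in\mathcal V$. Subtraction gives

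$$k-k'=\int_\Gamma(m'-m)\,u_1u_2'+(p'^2-p^2)\int_\Omega u_1u_2'. \tag{10}$$

Hence $k$ decreases with $m$ and $p$. Taking $p'>p$ and using (b) shows that $k>0$.

The heat balances at the electrodes are

$$K\begin{pmatrix}\theta_1\\\theta_2\end{pmatrix}=\begin{pmatrix}-\alpha TI+\xi X\\\alpha TI\end{pmatrix},\qquad K_{ij}=\kappa Q(u_i,u_j)+g_i\delta_{ij}, \tag{11}$$

where $K$ is positive definite. We have $M_{YX}=\xi\zeta\kappa k/\det K\ne0$, so Eq. (7) is well defined. When $Y=0$, the second row reads $-\kappa k\theta_1=\alpha TI$. Therefore $V_{th}=\alpha^2TI/\kappa k$, and

$$(ZT)_N(s)=ZT\,\frac{k_0}{k(m,p)}. \tag{12}$$

This proves (I). Since $k(m,0)\le k_0$, it also proves the right inequality in Eq. (8).

For the left inequality, set $s=0$ and $\mathbf e=(-1,1)^{\mathsf T}$. Dropping the loss terms and applying the Dirichlet principle gives $\mathbf t^{\mathsf T}K\mathbf t\ge\kappa k_0(\mathbf e^{\mathsf T}\mathbf t)^2$ for every vector $\mathbf t$. The choice $\mathbf t=K^{-1}\mathbf e$ gives $\mathbf e^{\mathsf T}K^{-1}\mathbf e\le1/\kappa k_0$. Since $M_{VI}=\alpha^2T\,\mathbf e^{\mathsf T}K^{-1}\mathbf e$, the inequality follows.

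To see that the interval is optimal, write $K_{12}=-G$ and $K_{ii}=G+G_i$, with any positive $G$, $G_1$ and $G_2$. For $0<\lambda\le1$, put $\Sigma=\lambda G(G_1+G_2)+\lambda^2G_1G_2$. In the thin-bar limit, take a sample with one localized leak of conductance $\Sigma/G$. Let the thermal resistances from the leak to $E_1$ and $E_2$ be $\lambda G_2/\Sigma$ and $\lambda G_1/\Sigma$, and let $g_i=(1-\lambda)G_i$. The star–triangle transformation returns the same $K$ for every $\lambda$. With $\alpha$, $R$ and the gains fixed, the dc data are therefore identical, whereas

$$ZT=\frac{\alpha^2T/R}{G+\lambda G_1G_2/(G_1+G_2)}.$$

This runs from $(ZT)_N(0)$ as $\lambda\to0$ to $(ZT)_H$ at $\lambda=1$, which completes the proof of (II).

We now prove (III). By Eq. (12) it is enough to show that, as $p\to\infty$,

$$\frac{\ln k(0,p)}p\to-\ell,\qquad\frac{k(m,p)}{k(0,p)}\to1. \tag{13}$$

The first relation is of the type found by Varadhan [11]. The second is much finer, because it compares two exponentially small quantities. We obtain it from exponential estimates alone, by allowing a large negative loss and using convexity. Below, the unit of length is fixed, $\eta>0$ is arbitrarily small, and $C$ denotes positive constants that may depend on $\eta$ and $\varepsilon$ but not on $p$.

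The first step is a lower bound for $m=0$. In a spherical shell $r<t<\delta$, where $t$ is the distance from the centre, the function

$$B(t)=\frac rt\,\frac{\sinh p(\delta-t)}{\sinh p(\delta-r)}$$

solves $\nabla^2B=p^2B$ and falls from 1 to 0. For fixed $t<\delta$ and $p\ge1$, it satisfies $B(t)\ge Ce^{-p(t-r)}$.

Choose a path from $\mathbf a_1\in E_1$ to $\mathbf a_2\in E_2$ of length less than $\ell+\eta$. Take $\delta<\eta$ so small that the surface within $2\delta$ of $\mathbf a_i$ belongs to $E_i$. Since the surface is Lipschitz, there is a ball of radius $r<\delta/4$ outside $\Omega$ with its centre within $\delta/4$ of $\mathbf a_i$. In the part of $\Omega$ within $\delta$ of that centre, the maximum principle gives $u_i\ge B$. Hence $u_i\ge Ce^{-p\eta}$ at all points of $\Omega$ within $\delta/4$ of $\mathbf a_i$.

With short end pieces removed, the path stays farther than some $\delta'>0$ from the surface. Choose finitely many consecutive points on it, with spacings $l_j<\delta'/2$. Around them take balls of a common radius $r'<\delta'/4$, so small that the first and last balls lie in the two neighbourhoods just described. If $u_1\ge\mu$ on one ball, comparison with $\mu B$ in the shell $r'<t<\delta'$ gives $u_1\ge C\mu e^{-pl_j}$ on the next. Thus $u_1\ge Ce^{-p(\ell+2\eta)}$ on the last ball. On the same ball $u_2'\ge Ce^{-p\eta}$ for $p'^2=p^2+1$. Fact (b) and Eq. (10) now give

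$$k(0,p)\ge\int_\Omega u_1u_2'\ge Ce^{-p(\ell+3\eta)}. \tag{14}$$

The second step is an upper bound for the constant negative loss $m=-\varepsilon p$, obtained with Agmon's exponential weight [12]. Let $\|\cdot\|$ and $\|\cdot\|_1$ be the norms of $L^2(\Omega)$ and $H^1(\Omega)$. On a bounded Lipschitz region there is a constant $A$ such that [13]

$$\int_{\partial\Omega}v^2\le A\big(\|v\|^2+\|v\|\,\|\nabla v\|\big).$$

Fix $0<\varepsilon<1/A$ and put $q=p\sqrt{1-A^2\varepsilon^2}$. For large $p$,

$$Q(v,v)-q^2\|v\|^2\ge\tfrac12\|\nabla v\|^2+\big(\tfrac12A^2\varepsilon^2p^2-A\varepsilon p\big)\|v\|^2\ge\tfrac12\|v\|_1^2. \tag{15}$$

In particular $Q$ is coercive.

Let $d(\mathbf r)$ be the smaller of $\ell$ and the distance from $E_1$ measured inside $\Omega$. This function is Lipschitz, with $|\nabla d|\le1$, $d=0$ on $E_1$ and $d=\ell$ on $E_2$. For $\eta<\ell/2$, define

$$\chi_1=\max(0,\,1-d/\eta),\qquad\chi_2=\max(0,\,1-(\ell-d)/\eta),\qquad v=e^{qd}(u_1-\chi_1)\in\mathcal V.$$

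From $Q(u_1,e^{qd}v)=0$ we obtain

$$Q(v,v)-q^2\int_\Omega|\nabla d|^2v^2=Q(e^{-qd}v,e^{qd}v)=-Q(\chi_1,e^{qd}v).$$

The left side is at least $\frac12\|v\|_1^2$ by Eq. (15). The right side is at most $Cp^2e^{q\eta}\|v\|_1$, because $d\le\eta$ on the support of $\chi_1$. Hence $\|v\|_1\le Cp^2e^{q\eta}$. Since $u_2-\chi_2\in\mathcal V$ and the supports of $\chi_1$ and $\chi_2$ are disjoint,

$$k(-\varepsilon p,p)=-Q(e^{-qd}v,\chi_2)\le Cp^2e^{-q(\ell-\eta)}\|v\|_1\le Cp^4e^{-q(\ell-2\eta)}. \tag{16}$$

Moreover $k(0,p)\le k(-\varepsilon p,p)$. Since $\eta$ and $\varepsilon$ are arbitrary, Eqs. (14) and (16) prove the first relation in Eq. (13).

The third step is the convexity of $\ln k$ as a function of constant $m$, on the open half-line where $Q$ is coercive. Put $u_i^{(n)}=(-\partial_m)^nu_i$. For $n\ge1$ this belongs to $\mathcal V$ and satisfies

$$Q(u_i^{(n)},v)=n\int_\Gamma u_i^{(n-1)}v\qquad(v\in\mathcal V).$$

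Induction with (a) shows that every $u_i^{(n)}$ is nonnegative. By Eq. (10), $-\partial_mk=\int_\Gamma u_1u_2$, so the Leibniz rule gives $(-\partial_m)^nk\ge0$ for all $n$. Bernstein's theorem [14] states that such a function is the Laplace transform of a positive measure. Its logarithm is then convex by Hölder's inequality.

Apply this convexity at the points $-\varepsilon p$, $0$ and $H/\kappa$. For any $0\le m(\mathbf r,s)\le H/\kappa$,

$$0\ge\ln\frac{k(m,p)}{k(0,p)}\ge\ln\frac{k(H/\kappa,p)}{k(0,p)}\ge\frac H{\kappa\varepsilon p}\ln\frac{k(0,p)}{k(-\varepsilon p,p)}.$$

By Eqs. (14) and (16) with $\eta\to0$, the lower limit of the last expression as $p\to\infty$ is at least

$$-\frac{H\ell}{\kappa\varepsilon}\Big(1-\sqrt{1-A^2\varepsilon^2}\Big)\ge-\frac{H\ell A^2}{\kappa}\,\varepsilon.$$

Letting $\varepsilon\to0$ proves the second relation in Eq. (13), and hence (III). If $h$ does not depend on $s$, then $k$ is analytic in $s$ away from the negative real axis. In that case exact ac data in any frequency band already determine $ZT$.

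The signal used in Eq. (9) is exponentially small, so it matters what can be obtained at finite $s$. We give two results for a bar. The first is an explicit error bound for arbitrary $0\le h\le H$. Put $z=pL$, $b=HPL^2/\kappa S$ and

$$\Phi(t)=\frac{\sqrt t}{\sinh\sqrt t}=\prod_{j\ge1}\Big(1+\frac t{j^2\pi^2}\Big)^{-1}.$$

The product shows that $\Phi$ is convex and that

$$-(\ln\Phi)'=\sum_{j\ge1}\frac1{j^2\pi^2+t}\le\min\Big(\frac16,\frac1{2\sqrt t}\Big).$$

Separation of variables for $h=H$, followed by Jensen's inequality and Eq. (3), gives

$$\frac{k(H/\kappa,p)}{k_0}=\sum_nw_n\Phi(z^2+\gamma_n^2L^2)\ge\Phi(z^2+b).$$

Since $k$ decreases with $h$, Eq. (12) yields

$$0\le\ln\left[\frac{(ZT)_N(s)}{ZT}\,\frac z{\sinh z}\right]\le b\,\min\Big(\frac16,\frac1{2z}\Big). \tag{17}$$

As an example, take a square bar with $L=2$ mm, $S=1.9$ mm² and $\kappa=1.3$ W/Km, in vacuum at 300 K. Even a black surface has only $H=6.1$ W/Km², so $b\simeq0.055$. The dc null value then exceeds $ZT$ by less than 1%, whatever the leads are.

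The diffusivity can also be eliminated from Eq. (17). Define $y>0$ by $\cosh y=(ZT)_N(4s)/(ZT)_N(s)$, which is possible for large $s$. Then

$$\left|\ln\left[\frac{(ZT)_N(s)}{ZT}\,\frac y{\sinh y}\right]\right|\le\frac bz. \tag{18}$$

Indeed, let $e_1\in[0,b/2z]$ and $e_2\in[0,b/4z]$ be the logarithms in Eq. (17) at $s$ and $4s$. Then $\ln\cosh y-\ln\cosh z=e_2-e_1$. The derivative of $\ln(\sinh y/y)$ with respect to $\ln\cosh y$ is $\coth y\,(\coth y-1/y)$, which lies between 0 and 1. The logarithm in Eq. (18) therefore equals $e_1-\nu(e_2-e_1)$ for some $0\le\nu\le1$, and the bound follows. The estimate $(ZT)_N(s)\,y/\sinh y$ converges to $ZT$ and contains only measured responses.

The second result concerns the thin bar with a uniform, frequency-independent $h$, for which low frequencies are sufficient. With $b=hPL^2/\kappa S$ and $\tau=L^2/D$, Eq. (12) becomes

$$(ZT)_N(s)=\frac{ZT}{\Phi(b+\tau s)}.$$

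The first two derivatives of its logarithm at $s=0$ are $\tau\sigma_1$ and $-\tau^2\sigma_2$, where $\sigma_n=\sum_j(j^2\pi^2+b)^{-n}$. They give the ratio $\sigma_2/\sigma_1^2$. Its derivative with respect to $b$ is $2(\sigma_2^2-\sigma_1\sigma_3)/\sigma_1^3$, which is negative by the Cauchy–Schwarz inequality. Hence $b$ is fixed uniquely, and $ZT=(ZT)_N(0)\,\Phi(b)$. One sample suffices, and no lead parameter has to be fitted.

In summary, the factor $F$ is given by Eq. (4), and its dependence on size and position does not require a variable $Z$. The material constant is bounded from both sides by the dc data, Eq. (8), and is determined exactly by the transient data, Eq. (9), for arbitrary leads and arbitrary bounded surface loss. The results do not cover inhomogeneous material, thermal resistance within the junctions, or heat exchange that bypasses the sample. A series electrical contact resistance does not enter $V_{th}$, but it must be subtracted from $R$ as usual. Noise will limit the usable range of $s$, so Eqs. (8) and (17) are the forms most suitable for experiments. They also provide a test of the interpretation in ref. 2. If $Z$ is a material constant, the intervals (8) measured on samples of all sizes must contain a common value.

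References

[1] T. C. Harman, J. Appl. Phys. **29**, 1373 (1958).

[2] H. Iwasaki, M. Koyano, Y. Yamamura and H. Hori, arXiv:cond-mat/0309016 (2003).

[3] T. C. Harman, J. H. Cahn and M. J. Logan, J. Appl. Phys. **30**, 1351 (1959).

[4] B. Kwon, S.-H. Baek, S. K. Kim and J.-S. Kim, Rev. Sci. Instrum. **85**, 045108 (2014).

[5] M.-S. Kang et al., Sci. Rep. **6**, 26507 (2016).

[6] A. D. Downey, T. P. Hogan and B. Cook, Rev. Sci. Instrum. **78**, 093904 (2007).

[7] B. Beltrán-Pitarch, J. Prado-Gonjal, A. V. Powell and J. García-Cañadas, J. Appl. Phys. **125**, 025111 (2019).

[8] K. Okawa, Y. Amagai, N. Sakamoto and N.-H. Kaneko, arXiv:2605.11440 (2026).

[9] D. Kraemer and G. Chen, Rev. Sci. Instrum. **85**, 025108 (2014).

[10] W. R. MacLean, J. Acoust. Soc. Am. **12**, 140 (1940).

[11] S. R. S. Varadhan, Commun. Pure Appl. Math. **20**, 431 (1967).

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

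[13] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Theorem 1.5.1.10.

[14] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chap. IV.
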